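\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\AA{{\mathbb A}}
\def\PP{{\mathbb P}}
\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\Of{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\hX{\widehat{X}}
\def\oX{\overline{X}}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[A short proof of infinite transitivity]
{A short proof of infinite transitivity on universal torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety of dimension at least two with an open covering by affine
spaces. Arzhantsev, Perepechko and S\"u\ss{} proved that the universal torsor
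over $X$ has an infinitely transitive special automorphism group. We give a
direct proof of this theorem. It needs no results on flexible varieties and is
valid in any characteristic.
\end{abstract}

\subjclass[2020]{Primary 14R20; Secondary 14J50, 14L30}
\keywords{Universal torsor, Cox ring, special automorphism, infinite transitivity}
\maketitle

\section*{Introduction}

This note gives an elementary proof of the main theorem of~\cite{APS}.

For a variety $Y$, the images of all regular actions of the additive group
$\GG_a$ on $Y$ generate a subgroup $\SAut(Y)\subseteq\Aut(Y)$, the
\emph{special automorphism group}. A group action is \emph{infinitely
transitive} if, for each $m$, any ordered set of $m$ distinct points can be
sent to any other. A variety $X$ is \emph{$A$-covered} if it is a union of open
subsets isomorphic to~$\AA^n$. Such a variety has a universal torsor
$q\colon\hX\to X$, which is a principal bundle under a torus~$H$. Arzhantsev,
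Perepechko and S\"u\ss{} showed that for $n\ge2$ the action of $\SAut(\hX)$ on
$\hX$ is infinitely transitive \cite[Theorem~3]{APS}. They assume neither that
$X$ is complete nor that its Cox ring is finitely generated.

Their proof has two stages. The first establishes transitivity, using the fact
that orbits of the special automorphism group are locally closed
\cite[Proposition~1.3]{AFKKZ}. Arguments of this kind have since been applied
to affine cones~\cite{MPS} and to total coordinate spaces~\cite{CGS}. A
particularly short one, due to Timashev, appears in \cite[Proposition~6]{Sh};
it also relies on local closedness of orbits. The second stage is the general
theorem that transitivity of $\SAut(Y)$ implies infinite transitivity when $Y$
is quasi-affine of dimension at least two. It is proved in~\cite{AFKKZ} for
affine varieties, and in \cite[Theorem~2]{APS} and \cite[Theorem~1.11]{FKZ} in
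general; see also the survey~\cite{Ar}. This stage uses the theory of
algebraically generated groups, Rosenlicht's theorem on separation of orbits,
and a procedure that puts a tuple of points in general position. Every proof
that we know of passes through it.

We avoid all these tools by fixing a finite set $S\subseteq\hX$ at the outset
and working only with its pointwise stabilizer. The image of a section of $q$
over a chart is an affine space, and translations along its lines show that
its points outside $S$ lie in one orbit of the stabilizer. Leaving a fiber of
$q$ along one section and returning along another multiplies a point by a
value of a transition function. These values generate $H$, so the stabilizer
is transitive on $\hX\setminus S$, and the theorem follows.

Several ingredients are borrowed. Stabilizers of finite sets are treated
in~\cite[Theorem~2.5]{AFKKZ}, and rescaling a $\GG_a$-action by an invariant
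function is the replica construction of that paper. Translations of $\AA^n$
that fix a prescribed subset are familiar from the Gromov--Winkelmann theorem,
see~\cite{Wi}, \cite{FKZ}. Extending an action from a cylinder with the help of
a high power of the boundary equation is the method of~\cite{KPZ} and
\cite[Proposition~2]{APS}. The use of a character to rule out a proper subgroup
of $H$ comes from \cite[Proposition~3]{APS}. Our contribution is to apply it to
the group generated by the values of the transition functions, and to observe
that the resulting proof of transitivity is unaffected by fixing finitely many
points.

Section~\ref{sec1} collects the properties of $\hX$ that we need. The
translations are constructed in Section~\ref{sec2}, and the transition
functions are treated in Section~\ref{sec3}. In Section~\ref{sec4} we deduce
the theorem, together with its counterpart for total coordinate spaces
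\cite[Theorem~4]{APS}. Only textbook facts are quoted in the proofs. The
results of~\cite{APS} on arbitrary quasi-affine varieties and on coverings by
cylinders are neither used nor reproved.

Varieties are irreducible and separated. The ground field $\KK$ is
algebraically closed. In contrast to~\cite{APS}, its characteristic is
arbitrary.

\section{Preliminaries on universal torsors}
\label{sec1}

From now on $X=U_1\cup\ldots\cup U_r$ is a variety with open charts
$U_i\cong\AA^n$, where $n\ge 2$. Since $\AA^n$ has trivial class group and only
constant invertible functions, the prime divisors in $X\setminus U_1$ give a
basis of $\Cl(X)$. Choose a group $K$ of divisors that maps isomorphically onto
$\Cl(X)$. The \emph{universal torsor} is the relative spectrum
$$
q\colon \hX=\Spec_X\cR\to X,\qquad \cR=\bigoplus_{D\in K}\Of_X(D),
$$
and $\cR(X)=\Gamma(\hX,\Of)$ is the \emph{Cox ring}; see
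\cite[Chapter~1]{ADHL}. The grading defines an action on $\hX$ of the torus
$H=\Spec\KK[K]$, whose characters are $\chi^D$, $D\in K$. A function $f$ on
$\hX$ has \emph{weight}~$\chi$ if $f(hy)=\chi(h)f(y)$ for all $h\in H$ and
$y\in\hX$. The regular functions of weight $\chi^D$ form the space
$\Gamma(X,\Of_X(D))$.

The next lemma is standard. We prove it for completeness.

\begin{lemma}\label{basic}
The universal torsor has the following properties.
\begin{enumerate}
\item[(i)] It is a trivial principal $H$-bundle over each $U_i$.
\item[(ii)] If a regular function of weight $\chi$ on $\hX$ has no zeros, then
$\chi=1$.
\item[(iii)] For each $i$ there is $f_i\in\Gamma(\hX,\Of)$ with
$q^{-1}(U_i)=\{f_i\ne0\}$, and $\hX$ is quasi-affine.
\end{enumerate}
\end{lemma}

\begin{proof}
As $K$ is free and $\Cl(U_i)=0$, there is a homomorphism
$K\to\KK(X)^\times$, $D\mapsto e_D$, such that $e_D$ generates $\Of_X(D)$
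over~$U_i$. It identifies $\cR|_{U_i}$ with $\Of_{U_i}[K]$, which gives~(i).

In this trivialization a nonzero $f\in\Gamma(X,\Of_X(D))$ is the function
$(x,h)\mapsto(f/e_D)(x)\,\chi^D(h)$. So its zero set in $\hX$ is the preimage
of the support of $D+\dv(f)$. If this set is empty, then $D$ is principal,
hence $D=0$. This gives~(ii).

The complement of the affine open set $U_i$ is the support of an effective
divisor, possibly zero. Writing this divisor as $D+\dv(f_i)$ with $D\in K$, we
obtain~$f_i$. Finally, a variety covered by affine open sets of the form
$\{f_i\neq0\}$, with $f_i$ global regular functions, is quasi-affine
\cite[5.1.2]{EGA}.
\end{proof}

A \emph{section} over a chart $U$ is a morphism $\sigma\colon U\to\hX$ with
$q\circ\sigma=\mathrm{id}_U$. By~(i), some section passes through any given
point of $q^{-1}(U)$, and each section $\sigma$ defines an isomorphism
\begin{equation}\label{triv}
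U\times H\to q^{-1}(U),\qquad (x,h)\mapsto h\sigma(x).
\end{equation}

\section{Lines and $\GG_a$-actions}
\label{sec2}

Let $S\subseteq\hX$ be a finite set, and let $G_S$ be its pointwise stabilizer
in $\SAut(\hX)$. Consider a section $\sigma$ over one of the charts
$U\cong\AA^n$. We identify $\sigma(U)$ with $\AA^n$, so that we may speak of
lines in~$\sigma(U)$.

\begin{lemma}\label{line}
Every line $\ell\subseteq\sigma(U)$ disjoint from $S$ is an orbit of a regular
$\GG_a$-action on $\hX$ that fixes $S$ pointwise.
\end{lemma}

\begin{proof}
Take $\ell$ as the first coordinate axis. Then~\eqref{triv} gives
$$
q^{-1}(U)=\AA^1\times Z,\qquad \ell=\AA^1\times\{z_0\},
$$
where $Z=\AA^{n-1}\times H$. The projection of $S\cap q^{-1}(U)$ to the affine
variety $Z$ is a finite set not containing~$z_0$. Choose $g\in\KK[Z]$ that
vanishes on this set but not at~$z_0$. By Lemma~\ref{basic}(iii), we have
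$q^{-1}(U)=\{f\ne0\}$ for a regular function $f$ on~$\hX$. A polynomial in one
variable without roots is constant, so on $\AA^1\times Z$ the function $f$
depends only on $z\in Z$. For an integer $N\ge1$ and $s\in\KK$ put
$$
\alpha_s(t,z)=\bigl(t+sf(z)^Ng(z),\,z\bigr)\ \text{ on } q^{-1}(U),
\qquad \alpha_s(y)=y\ \text{ if } f(y)=0.
$$
This is an action of the group $(\KK,+)$ on the set $\hX$. It fixes $S$
pointwise and has $\ell$ as an orbit. We only have to make it regular by a
suitable choice of~$N$.

Embed $\hX$ as a locally closed subvariety in an affine space with coordinates
$u_1,\ldots,u_d$. On $\AA^1\times Z$ each $u_j$ is a polynomial in $t$ over
$\KK[Z]$, so there are finite expansions
$$
u_j\bigl(t+sg(z),z\bigr)=u_j(t,z)+\sum_{k\ge1}s^ka_{jk}(t,z).
$$
The coefficients $a_{jk}$ lie in $\Gamma(q^{-1}(U),\Of)=\Gamma(\hX,\Of)[1/f]$,
see \cite[Lemma~II.5.14]{Ha}. Take $N$ such that all $f^{N-1}a_{jk}$ are
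regular on~$\hX$. Then the functions $f^{kN}a_{jk}$ are regular on $\hX$ and
vanish wherever $f$ does. Therefore the formula
$$
u_j(\alpha_s(y))=u_j(y)+\sum_{k\ge1}s^k\,(f^{kN}a_{jk})(y)
$$
holds both when $f(y)\ne0$ and when $f(y)=0$. Its right-hand side is regular on
$\GG_a\times\hX$, so the action is regular.
\end{proof}

\begin{proposition}\label{sect}
The set $\sigma(U)\setminus S$ is contained in one $G_S$-orbit.
\end{proposition}

\begin{proof}
Let $a,b\in\sigma(U)\setminus S$. Only finitely many lines join $a$ or $b$ to a
point of $S\cap\sigma(U)$. Since $n\ge2$, some point
$c\in\sigma(U)\setminus\{a,b\}$ lies on none of them. The lines $ac$ and $cb$
are then disjoint from $S$, and Lemma~\ref{line} applies to both.
\end{proof}

\section{Transition functions}
\label{sec3}

We use two facts on algebraic groups. First, given morphisms from irreducible
varieties to an algebraic group, each with the identity in its image, the
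abstract subgroup generated by the images is closed
\cite[Proposition~I.2.2]{Bo}. Second, a proper closed subgroup of a torus lies
in the kernel of a nontrivial character \cite[III.8.2]{Bo}.

Let $V\subseteq U_1\cap\ldots\cap U_r$ be any nonempty open subset. Pick a
point $y_0\in q^{-1}(V)$ and, for every $i$, a section $\sigma_i$ over $U_i$
passing through~$y_0$. Define morphisms $\psi_i\colon V\to H$ by
$$
\sigma_i(x)=\psi_i(x)\,\sigma_1(x).
$$

\begin{proposition}\label{gen}
The sets $\psi_1(V),\ldots,\psi_r(V)$ generate $H$ as an abstract group.
\end{proposition}

\begin{proof}
The subgroup they generate is closed, because $V$ is irreducible and
$\psi_i(q(y_0))=1$. Let $\chi$ be a character of $H$ that is trivial on this
subgroup. We must show that $\chi=1$. Using~\eqref{triv}, define a regular
function $\varphi_i$ on $q^{-1}(U_i)$ by $\varphi_i(h\sigma_i(x))=\chi(h)$.
For $x\in V$ we have
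$$
\varphi_1(h\sigma_i(x))=\chi(h\psi_i(x))=\chi(h)=\varphi_i(h\sigma_i(x)).
$$
Thus all the $\varphi_i$ agree on the dense open set $q^{-1}(V)$. They glue to
a regular function of weight $\chi$ on $\hX$ without zeros, and
Lemma~\ref{basic}(ii) gives $\chi=1$.
\end{proof}

\begin{example}
Take $X=\PP^n$ with its standard charts, so that
$\hX=\AA^{n+1}\setminus\{0\}$, and let $y_0=(1,\ldots,1)$. Then $\sigma_i(U_i)$
is the affine hyperplane $x_i=1$, and $\psi_i=x_1/x_i$. However small $V$ is,
the set $\psi_2(V)$ is cofinite in $H=\KK^\times$ and so generates it.
\end{example}

\section{Main results}
\label{sec4}

In characteristic zero the two statements below are due to Arzhantsev,
Perepechko and S\"u\ss{} \cite[Theorems~3 and~4]{APS}.

\begin{theorem}\label{tmain}
For every $A$-covered variety $X$ with $\dim X\ge2$, the action of $\SAut(\hX)$
on the universal torsor $\hX$ is infinitely transitive.
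\end{theorem}

\begin{proof}
It suffices to show that $G_S$ is transitive on $\hX\setminus S$ for every
finite set $S\subseteq\hX$. Indeed, the points of a tuple can then be sent to
their targets one at a time, keeping fixed those already in place.

Put $V=(U_1\cap\ldots\cap U_r)\setminus q(S)$, and choose $y_0$, $\sigma_i$ and
$\psi_i$ as in Section~\ref{sec3}. Note that no point over $V$ belongs to~$S$.
Write $y\sim y'$ if $y$ and $y'$ lie in the same $G_S$-orbit. For each $h\in H$
the section $h\sigma_i$ passes through the point $hy_0\notin S$. So
Proposition~\ref{sect} gives
\begin{equation}\label{move}
h\sigma_i(x)\sim hy_0\qquad\text{whenever } x\in U_i
\text{ and } h\sigma_i(x)\notin S.
\end{equation}
In particular, every point of $\hX\setminus S$ is equivalent to a point of the
fiber $Hy_0$. For $x\in V$ and $h\in H$, applying~\eqref{move} twice yields
$$
hy_0\ \sim\ h\sigma_i(x)\ =\ h\psi_i(x)\sigma_1(x)\ \sim\ h\psi_i(x)y_0 .
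$$
The elements $\psi_i(x)$ generate $H$ by Proposition~\ref{gen}. Hence all
points of $Hy_0$ are equivalent, and $\hX\setminus S$ is a single $G_S$-orbit.
\end{proof}

\begin{remark}
The case $X=\hX=\AA^1$ shows that the assumption on the dimension cannot be
dropped.
\end{remark}

Suppose now that $\cR(X)$ is finitely generated, and let $\oX=\Spec\cR(X)$ be
the \emph{total coordinate space}. This affine variety is factorial, as is
always the case when the class group is finitely generated and
free~\cite{EKW}; we do not use this fact.

\begin{theorem}\label{ttotal}
If $X$ is an $A$-covered variety with $\dim X\ge2$ and finitely generated Cox
ring, then $\SAut(\oX)$ has an open orbit $O\subseteq\oX$ and is infinitely
transitive on it.
\end{theorem}

\begin{proof}
The variety $\hX$ is quasi-affine, so it is an open subset of
$\oX=\Spec\Gamma(\hX,\Of)$. A $\GG_a$-action on $\hX$ defines a coaction
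$\cR(X)\to\cR(X)[s]$ and thus extends to~$\oX$. By Theorem~\ref{tmain}, the set
$\hX$ lies in one $\SAut(\oX)$-orbit~$O$. This orbit is a union of translates
of $\hX$, so it is open. By the same theorem, it remains to move any points
$y_1,\ldots,y_m\in O$ into $\hX$ simultaneously.

By induction we may assume that $y_1,\ldots,y_{m-1}\in\hX$. Choose
$\GG_a$-actions $\alpha^1,\ldots,\alpha^k$ on $\oX$ and
$s_1,\ldots,s_k\in\KK$ such that $\alpha^1_{s_1}\cdots\alpha^k_{s_k}(y_m)$ lies
in $\hX$, and put $\gamma_t=\alpha^1_{ts_1}\cdots\alpha^k_{ts_k}$. Each set
$\{t\in\AA^1\mid\gamma_t(y_j)\in\hX\}$ is open. It contains $0$ if $j<m$, and
it contains $1$ if $j=m$. So these $m$ sets have a common point~$t$, and
$\gamma_t$ is the required automorphism.
\end{proof}

\end{document}
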